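\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\dir}{{\mathrm{D}}}
\newcommand{\neu}{{\mathrm{N}}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\tg}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\refl}{\mathsf{r}}
\newcommand{\chord}{\mathsf{c}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

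\title[Optimal bracketing for nonlocal operators]{Optimal bracketing and index shifts for nonlocal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_n$ be the Dirichlet eigenvalues of $\psi(-\Delta)$ in a bounded open set $D \subseteq \R^d$. We show that, as $\psi$ runs over nonconstant complete Bernstein functions, $\psi^{-1}(\lambda_n)$ fills exactly the interval $(\nu_n, \mu_n^\dir]$. Here $\mu_n^\dir$ is the Dirichlet eigenvalue of the Laplacian and, for $d \ge 3$, $1/\nu_n$ is the eigenvalue of the Newtonian potential in $D$. The bracketing requires only two convexity conditions on $\psi$. It holds for all special Bernstein functions, but not for all Bernstein functions. We then prove that $\nu_n$ dominates the Neumann eigenvalue of index $n + \lfloor c n^{1 - 1/d} \rfloor$, with $c = c(D) > 0$, in every bounded Lipschitz domain of dimension $d \ge 3$ and every bounded planar $C^1$ domain. The Neumann bound of Kwaśnicki and Wszoła thus holds with an index shift of optimal order, uniformly in $\psi$, with no assumption on periodic billiard trajectories.
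\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a nonempty bounded open subset of $\R^d$, and let $\psi : [0, \infty) \to [0, \infty)$ be continuous, nondecreasing, nonconstant, and of at most polynomial growth. These assumptions are in force throughout the paper. We write $\lambda_n$ for the eigenvalues of $\psi(-\Delta)$ in $D$ with zero exterior condition, $\mu_n^\dir$ for the Dirichlet eigenvalues of $-\Delta$ in $D$ and, if $D$ is Lipschitz, $\mu_n^\neu$ for the Neumann ones. Each sequence is nondecreasing, starts at $n = 1$, and takes multiplicities into account.

Kwaśnicki and Wszoła (Theorem~1.1 in~\cite{kw}) proved that if $D$ is Lipschitz and $\psi$ is a complete Bernstein function, then
\begin{equation}\label{eq:kw}
 \psi(\mu_n^\neu) \le \lambda_n \le \psi(\mu_n^\dir) ,
\end{equation}
with strict inequalities provided that $\psi$ has no meromorphic extension to $\mathbb{C} \setminus \{0\}$. The upper bound goes back to DeBlassie~\cite{deblassie} and Chen and Song~\cite{cs}. For fractional powers, its strictness is due to Musina and Nazarov~\cite{mn}, and the lower bound to Nazarov~\cite{nazarov}.

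The choice $\psi(\xi) = \xi$ shows that $\mu_n^\dir$ cannot be improved in~\eqref{eq:kw}. Our aim is to find the best replacement for $\mu_n^\neu$, and to determine how much is gained by it. Define the \emph{Newtonian eigenvalues} of $D$ by
\begin{equation}\label{eq:nu}
 \nu_n = \inf_E \max_{v \in E \setminus \{0\}} \frac{\int_{\R^d} |\nabla v|^2 dx}{\int_D |v|^2 dx} ,
\end{equation}
where $E$ runs over the $n$-dimensional subspaces of $H^1(\R^d)$ on which the denominator is positive definite. If $d \ge 3$, then $1 / \nu_n$ are the eigenvalues of the Newtonian potential $\one_D (-\Delta)^{-1} \one_D$, for which we refer to~\cite{rsu}. If $D$ is Lipschitz, then clearly $\nu_n \ge \mu_n^\neu$.

\begin{theorem}[Dirichlet--Newton bracketing]\label{thm:main}
The following statements hold for every $n = 1, 2, \ldots$
\begin{enumerate}
\item[(a)] If $t \mapsto \psi(1/t)$ is convex on $(0, \infty)$, then $\lambda_n > \psi(\nu_n)$.
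\item[(b)] If $\psi$ is concave, then $\lambda_n \le \psi(\mu_n^\dir)$, with equality if and only if $\psi$ is affine.
\end{enumerate}
\end{theorem}

We call $\psi$ \emph{admissible} if it satisfies both conditions. All nonconstant special Bernstein functions, and in particular all nonconstant complete Bernstein functions, are admissible; see Section~\ref{sec:admissible}. Thus Theorem~\ref{thm:main} extends~\eqref{eq:kw} and settles all cases of equality in it. In place of operator monotonicity, its proof uses the scalar Jensen inequality. This device is familiar from eigenvalue inequalities for compressions of operators; see~\cite{bl,bk}.

\begin{theorem}[optimality]\label{thm:optimal}
Fix $D$ and $n$. As $\psi$ runs over nonconstant complete Bernstein functions, the set of values of $\psi^{-1}(\lambda_n)$ is exactly $(\nu_n, \mu_n^\dir]$. The infimum of $\psi^{-1}(\lambda_n)$ over all nonconstant Bernstein functions is zero.
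\end{theorem}

In particular, for every Lipschitz $D$ and every $n$ with $\mu_n^\neu > 0$, the lower bound in~\eqref{eq:kw} fails for some Bernstein function.

In an interval we have $\nu_n = \mu_n^\neu$. In higher dimensions the Neumann bound turns out to be off by a growing number of eigenvalues. Most of the paper is devoted to this result. By $\kappa_d$ we denote the volume of the unit ball in $\R^d$.

\begin{theorem}[index shift]\label{thm:shift}
Suppose that $d \ge 3$ and $D$ is Lipschitz, or that $d = 2$ and $D$ is of class $C^1$. There is $c > 0$, depending only on $D$, such that
\begin{equation}\label{eq:shift}
 \mu^\neu_{n + \lfloor c n^{1 - 1/d} \rfloor} \le \nu_n
\end{equation}
for $n = 1, 2, \ldots$\, Consequently, for every admissible $\psi$ and every $n$,
\begin{equation}\label{eq:shift:psi}
 \psi\bigl(\mu^\neu_{n + \lfloor c n^{1 - 1/d} \rfloor}\bigr) < \lambda_n \le \psi(\mu_n^\dir) .
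\end{equation}
If $d \ge 4$, then for $n \ge n_0(D, c)$ one can take any $c > 0$ smaller than the positive number
\[
 c_d = d \, \kappa_{d - 1} \kappa_d^{2/d - 1} \biggl( \frac{1}{4} - \frac{1}{\pi} \int_0^{\pi/2} \sin^{d - 1} t \, dt \biggr) .
\]
\end{theorem}

The exponent $1 - 1/d$ is the best possible: in a cube, counting lattice points shows that $\mu_{n + j}^\neu > \mu_n^\dir$ whenever $j \ge C n^{1 - 1/d}$.

Shifted inequalities have a long history in the local case $\psi(\xi) = \xi$. Friedlander~\cite{friedlander} and Filonov~\cite{filonov} proved that $\mu_{n + 1}^\neu \le \mu_n^\dir$, and Safarov and Filonov~\cite{sf} studied the growth of the difference of the two counting functions. For smooth domains in which periodic billiard trajectories have measure zero, a shift of order $n^{1 - 1/d}$ follows from Ivrii's two-term Weyl law~\cite{ivrii}. Our proof borrows from~\cite{friedlander,filonov} the idea of enlarging a trial space by solutions of the Helmholtz equation. We construct these with a Cayley transform of the Dirichlet-to-Neumann operator. Such a transform was used for smooth boundaries by Hassell and Ivrii~\cite{hi}, and it is related to Bogomolny's transfer operator~\cite{bogomolny}.

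Theorem~\ref{thm:main} also removes the restriction on meromorphic extensions from Theorem~1.2 and Corollary~1.4 in~\cite{kw}.

\begin{corollary}[intervals and balls]\label{cor:ball}
Let $\psi$ be admissible. In an interval, all eigenvalues $\lambda_n$ are simple. In a ball, all eigenfunctions with eigenvalue $\lambda_2$ are antisymmetric.
\end{corollary}

\begin{remark}
In the setting of general Dirichlet forms, discussed in Remark~1.5 in~\cite{kw}, admissibility is necessary for~\eqref{eq:kw}. Consider the form $a |u(0)|^2 + b |u(0) - u(1)|^2$ on $\{0, 1\}$, with point masses $1$ and $w$, and let $D = \{0\}$. Then $\mu_1^\neu = a$, $\mu_1^\dir = a + b$ and $\lambda_1 = \int \psi \, d\tau$, where $\tau$ is the two-point distribution with harmonic mean $a$, mean $a + b$ and variance $b^2 / w$. Every two-point distribution on $(0, \infty)$ arises in this way. Hence the two inequalities in~\eqref{eq:kw} express precisely the two convexity conditions. We make no such claim for the Euclidean Laplacian alone.
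\end{remark}

\begin{remark}
By Theorem~\ref{thm:shift}, the Friedlander-type inequality $\psi(\mu_{n + 1}^\neu) < \lambda_n$ holds for all admissible $\psi$ once $n \ge n_0(D)$. For $d \le 3$ this restriction on $n$ cannot be dropped, in view of Theorem~\ref{thm:optimal}. Indeed, $\nu_1 = 0$ if $d = 2$, while $\nu_1 = \pi^2 / 4 < \mu_2^\neu \approx 4.33$ for the unit ball in $\R^3$. We leave two questions open: whether $\mu_{n + 1}^\neu \le \nu_n$ for every $n$ when $d \ge 4$, and whether~\eqref{eq:shift} holds in all planar Lipschitz domains. By Lemma~\ref{lem:count}, in a counterexample to the latter almost every billiard trajectory would be periodic.
\end{remark}

\section{Preliminaries}

Functions are complex-valued, and inner products are linear in the first argument. Elements of $L^2(D)$ are extended by zero to $\R^d$. We write $L = -\Delta$ for the operator on $L^2(\R^d)$.

\subsection{Functions of the Laplace operator}

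For a unit vector $u \in L^2(D)$, let $\tau_u$ be its spectral measure with respect to $L$, that is, the image of $(2 \pi)^{-d} |\hat u(\xi)|^2 d\xi$ under $\xi \mapsto |\xi|^2$. Since $\hat u$ is a nonzero entire function,
\begin{equation}\label{eq:full}
 \text{$\tau_u$ is equivalent to the Lebesgue measure on $(0, \infty)$.}
\end{equation}
As in~\cite{kw}, the Dirichlet realisation of $\psi(L)$ is the operator on $L^2(D)$ whose form takes the value $\int \psi \, d\tau_u$ at a unit vector $u$, with maximal form domain. If $\psi$ is unbounded, this operator has compact resolvent. If $\psi$ is bounded, it equals $\psi(\infty)$ minus a compact operator, and the latter is positive definite by~\eqref{eq:full}. In both cases there is an orthonormal basis of eigenfunctions, and the eigenvalues $\lambda_n$ obey the min-max principle.

The numbers $\mu_n^\dir$ correspond to $\psi(\xi) = \xi$, with form domain $H^1(\R^d) \cap L^2(D)$. For Lipschitz $D$ this space is $H_0^1(D)$.

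\subsection{Admissible functions}\label{sec:admissible}

A nonzero Bernstein function $\psi$ is \emph{special} if $\psi^*(\xi) = \xi / \psi(\xi)$ is a Bernstein function, too. Nonzero complete Bernstein functions are special; see~\cite{ssv}. If $\psi$ is special, then $\psi$ and $\psi^*$ are concave. Thus $t \psi^*(1/t)$ is positive and concave, and its reciprocal $\psi(1/t)$ is convex. Hence $\psi$ is admissible unless it is constant.

Admissible functions are strictly increasing. Indeed, if $\psi$ were constant on an interval, then concavity would make it constant to the right of that interval, and the other condition to the left.

\subsection{Newtonian eigenvalues}\label{sec:newton}

For $s > 0$, define $\nu_n(s)$ by~\eqref{eq:nu} with $s \int_{\R^d} |v|^2 dx$ added to the numerator. Interchanging two infima, we see that $\nu_n(s)$ decreases to $\nu_n$ as $s \to 0^+$. The substitution $v = (L + s)^{-1/2} w$ shows that $1 / \nu_n(s)$ is the $n$th largest eigenvalue of the compact operator $(L + s)^{-1/2} \one_D (L + s)^{-1/2}$, and hence of
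\[
 G_s = \one_D (L + s)^{-1} \one_D .
\]
In particular, $\nu_n(s)$ is continuous in $s$. If $d \ge 3$, then $G_s$ converges in norm to the Newtonian potential as $s \to 0^+$.

Suppose that $d \ge 2$ and $D$ is Lipschitz, and let $\sigma$ be the surface measure on $\partial D$. For $g \in H^{1/2}(\partial D)$, put
\[
 \mathscr X(g) = \inf \biggl\{ \int_{\R^d \setminus D} |\nabla v|^2 dx : v \in H^1(\R^d), \ v|_{\partial D} = g \biggr\} .
\]
By the trace theorem and Friedrichs' inequality, $\mathscr X(g) + \|g\|_{L^2(\partial D)}^2$ is comparable with $\|g\|_{H^{1/2}(\partial D)}^2$. Thus $\mathscr X$ is a closed quadratic form on $L^2(\partial D)$. We denote the associated operator, the exterior Dirichlet-to-Neumann map, by $X$. It satisfies
\begin{equation}\label{eq:steklov}
 \operatorname{rank} \one_{[0, t]}(X) \le C (1 + t)^{d - 1} , \qquad t \ge 0 .
\end{equation}
To see this, divide $\partial D$ into $O(\delta^{1 - d})$ pieces of diameter at most $\delta$ and measure comparable with $\delta^{d - 1}$. If $g$ has mean zero on each piece, then $\|g\|_{L^2}^2 \le C \delta \|g\|_{H^{1/2}}^2$. Now take for $\delta$ a small multiple of $(1 + t)^{-1}$.

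By~\eqref{eq:nu}, $\nu_n$ is no less than the $n$th eigenvalue of the form
\begin{equation}\label{eq:reduced}
 \int_D |\nabla v|^2 dx + \mathscr X(v|_{\partial D}) , \qquad v \in H^1(D) .
\end{equation}

\subsection{The billiard map}\label{sec:billiard}

We continue to assume that $d \ge 2$ and $D$ is Lipschitz. Let $\nn(x)$ be the outer unit normal, defined wherever $\partial D$ has a tangent plane. Let $\sph$ be the unit sphere, and equip $\Sigma = \partial D \times \sph$ with the measure $d\sigma \, d\omega$. Define the sets $\Sigma_\pm = \{\pm \omega \cdot \nn(x) > 0\}$, the angle of incidence $\theta \in [0, \pi/2]$, the reflection $\refl$ and the measure $\meas$ by
\[
 \cos \theta(x, \omega) = |\omega \cdot \nn(x)| , \qquad \refl(x, \omega) = (x, \omega - 2 (\omega \cdot \nn) \nn) , \qquad d\meas = \cos \theta \, d\sigma \, d\omega .
\]
On either hemisphere, $\cos \theta \, d\omega$ is the Lebesgue measure in the tangential component of $\omega$, whose length is $\sin \theta$.

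Almost every direction $\omega$ satisfies $\omega \cdot \nn \ne 0$ almost everywhere on $\partial D$. Fix such an $\omega$. Call a line parallel to $\omega$ \emph{regular} if it meets $\partial D$ at finitely many points, and $\partial D$ has a tangent plane transversal to the line at each of them. The orthogonal projection of $\partial D$ along $\omega$ has Jacobian $\cos \theta$. By the area formula, almost every line parallel to $\omega$ is regular, and almost every point of $\partial D$ lies on a regular line.

A regular line meets $D$ in finitely many open segments with disjoint closures, which we call \emph{chords}. If $x$ is the entry point of a chord and $y$ is its exit point, we set $\chord(x, \omega) = (y, \omega)$. By the area formula again, $\chord : \Sigma_- \to \Sigma_+$ preserves $\meas$. Thus, up to null sets, the \emph{billiard map} $\beta = \refl \circ \chord$ is an invertible transformation of $\Sigma_-$ which preserves $\meas$.

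Let $p(z) \in \{2, 3, \ldots, \infty\}$ be the least period of $z \in \Sigma_-$, and let $\bar\theta(z)$ be the Birkhoff average of $\theta$ along its orbit. The functions $\theta$ and $\bar\theta$ have equal integrals over every invariant set. We define
\[
 \gamma(D) = \int_{\Sigma_-} \biggl( \frac{\bar\theta}{\pi} - \frac{1}{p} \biggr)_{\!+} d\meas .
\]

\section{Bracketing and its optimality}

In this section $D$ is an arbitrary nonempty bounded open set.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) By~\eqref{eq:full} we have $\lambda_n > \psi(0)$, so we may assume that $\nu_n > 0$. Let $E$ be spanned by the first $n$ eigenfunctions of $\psi(L)$ in $D$. For $s > 0$, choose a unit vector $u_s \in E$ orthogonal to the first $n - 1$ eigenfunctions of $G_s$. If $s < s'$, then
\[
 \langle G_{s'} u_s, u_s \rangle \le \langle G_s u_s, u_s \rangle \le 1 / \nu_n(s) \le 1 / \nu_n .
\]
Let $u \in E$ be a limit point of $u_s$ as $s \to 0^+$. Passing to the limit first in $s$ and then in $s'$, we obtain
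\begin{equation}\label{eq:harmonic}
 \int \xi^{-1} \tau_u(d\xi) \le \nu_n^{-1} .
\end{equation}
The convex nonincreasing function $\psi(1/t)$ has a supporting line at $t = 1 / \nu_n$. Hence, for some $b \ge 0$,
\[
 \psi(\xi) \ge \psi(\nu_n) + b (\nu_n^{-1} - \xi^{-1}) , \qquad \xi > 0 .
\]
The right-hand side is either constant or unbounded below, and $\psi$ is neither. The inequality is therefore strict on a nonempty open set. By~\eqref{eq:full} and~\eqref{eq:harmonic}, $\lambda_n \ge \int \psi \, d\tau_u > \psi(\nu_n)$.

(b) Equality is evident for affine $\psi$. Otherwise, for some $b \ge 0$ we have $\psi(\xi) \le \psi(\mu_n^\dir) + b (\xi - \mu_n^\dir)$, with strict inequality on a nonempty open set. Let $E$ be spanned by the first $n$ Dirichlet eigenfunctions of $L$. Every unit vector $u \in E$ satisfies $\int \xi \, \tau_u(d\xi) \le \mu_n^\dir$, and so $\int \psi \, d\tau_u < \psi(\mu_n^\dir)$ by~\eqref{eq:full}. The unit sphere of $E$ is compact, so the min-max principle gives $\lambda_n < \psi(\mu_n^\dir)$.
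\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
By Theorem~\ref{thm:main}, all values lie in $(\nu_n, \mu_n^\dir]$, and the right endpoint is attained. For the complete Bernstein function $\psi_s(\xi) = s \xi / (\xi + s)$, the operator in $D$ is $s - s^2 G_s$. Therefore
\[
 \psi_s^{-1}(\lambda_n) = \nu_n(s) - s .
\]
This is continuous in $s$ and tends to $\nu_n$ as $s \to 0^+$. It remains to show that its lower limit $\ell$ as $s \to \infty$ is at least $\mu_n^\dir$.

Since $\psi_s(\xi) \le \xi$, unit vectors $u$ in the span of the first $n$ eigenfunctions satisfy
\[
 \int \psi_s \, d\tau_u \le \nu_n(s) - s \le \mu_n^\dir , \qquad \text{and so} \qquad \tau_u((R, \infty)) \le \mu_n^\dir (R^{-1} + s^{-1}) .
\]
Choose a sequence $s \to \infty$ which realises $\ell$ and along which these $n$ orthonormal eigenfunctions converge weakly. As $D$ is bounded, their Fourier transforms converge locally uniformly, and the tail estimate shows that the convergence is strong. By Fatou's lemma, the limits span an $n$-dimensional subspace of $L^2(D)$ on which $\|\nabla u\|^2 \le \ell \|u\|^2$. Thus $\ell \ge \mu_n^\dir$.

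For the second statement, fix $\eps > 0$ and an $n$-dimensional subspace $E$ of $L^2(D)$. By~\eqref{eq:full} and compactness, $\tau_u((0, \eps)) \ge b > 0$ for all unit vectors $u \in E$. For the Bernstein function $\psi(\xi) = 1 - e^{-t \xi}$ we get $1 - \lambda_n \ge b e^{-t \eps}$, that is, $\psi^{-1}(\lambda_n) \le \eps + t^{-1} \log(1/b)$. Let $t \to \infty$, and then $\eps \to 0^+$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ball}]
We follow the scheme of~\cite{kw}. In an interval, $\lambda_n \le \psi(\mu_n^\dir) = \psi(\mu_{n + 1}^\neu) < \lambda_{n + 1}$.

Let $D$ be the unit ball and $d \ge 2$. Both $L$ and $\one_D$ commute with the projection onto functions of the form $P(x) \varphi(|x|)$, where $P$ is a fixed solid harmonic of degree $\ell$. Thus the proof of Theorem~\ref{thm:main} applies within this class, whose eigenvalues we label by $(\ell, n)$. For $\ell \ge 1$ the exterior harmonic extension is homogeneous of degree $2 - d - \ell$, so~\eqref{eq:reduced} corresponds to the Robin condition $\partial_r v + (\ell + d - 2) v = 0$. For the radial profile $r^{1 - d/2} J_{\ell + d/2 - 1}(k r)$, this condition reads $J_{\ell + d/2 - 2}(k) = 0$. Hence $\nu_{\ell, n} \ge \mu_{\ell - 1, n}^\dir$, and so $\lambda_{\ell - 1, n} < \lambda_{\ell, n}$. Moreover, $\mu_{1, 1}^\dir = \mu_{0, 2}^\neu \le \nu_{0, 2}$ (see Section~4 in~\cite{kw} for the equality), and so $\lambda_{1, 1} < \lambda_{0, 2}$. Therefore $\lambda_2$ occurs only for $\ell = 1$.

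If $d = 1$, then the classes $\ell = 0, 1$ consist of even and odd functions, and the same comparisons hold because $\mu_{0, 1}^\dir = \mu_{1, 1}^\neu$ and $\mu_{1, 1}^\dir = \mu_{0, 2}^\neu$.
\end{proof}

\section{Waves on a Lipschitz boundary}

From now on $d \ge 2$ and $D$ is Lipschitz. Unless indicated otherwise, norms and inner products are those of $H = L^2(\partial D)$. Operators depend on a parameter $k$, which tends to infinity along an arbitrary fixed sequence. We set
\[
 e_{k\omega}(x) = e^{i k \omega \cdot x} , \qquad Y = k^{-1} X .
\]

\subsection{The exterior operator}

The first lemma says that $Y$ acts on a plane wave as multiplication by $\sin \theta$.

\begin{lemma}\label{lem:exterior}
If $\omega \in \sph$ and $f$ is bounded and continuous on $[0, \infty)$, then $e_{-k\omega} f(Y) e_{k\omega}$ converges strongly on $H$ to multiplication by $f(\sin \theta(\cdot, \omega))$.
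\end{lemma}

\begin{proof}
Let $q_k(a) = k^{-1} \mathscr X(e_{k\omega} a)$ and $q(a) = \int |a|^2 \sin \theta \, d\sigma$. We will prove that:
\begin{enumerate}
\item[(i)] $\limsup q_k(a) \le q(a)$ for $a \in C_c^\infty(\R^d)$;
\item[(ii)] $\liminf q_k(a_k) \ge q(a)$ whenever $a_k \to a$ weakly in $H$.
\end{enumerate}
Since $q$ is bounded and smooth functions are dense in $H$, these imply that $q_k \to q$ in the sense of Mosco. This is equivalent to strong resolvent convergence (Theorem~2.4.1 in~\cite{mosco}), which implies strong convergence of bounded continuous functions of the operators (Theorem~VIII.20 in~\cite{rs}).

Let $\rho(x) = \operatorname{dist}(x, D)$, let $\zeta$ be smooth with $\re \zeta \ge \eta > 0$, and put $\phi = e_{k\omega} e^{-k \rho \zeta}$. Outside $D$ we have, uniformly on bounded sets,
\[
 \nabla \phi = \bigl( k (i \omega - \zeta \nabla \rho) + O(k \rho) \bigr) \phi .
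\]
For continuous compactly supported $\Phi$,
\begin{equation}\label{eq:layer}
 k \int_{\R^d \setminus D} \Phi(x, \nabla \rho) |\phi|^2 dx \to \int_{\partial D} \frac{\Phi(x, \nn)}{2 \re \zeta} \, d\sigma .
\end{equation}
Indeed, in a Lipschitz chart with vertical unit vector $\mathbf e$, write $x = x_0 + (s / k) \mathbf e$ with $x_0 \in \partial D$ and $s > 0$. Then $k \rho$ is comparable with $s$. If there is a tangent plane at $x_0$, then $k \rho \to s \, \mathbf e \cdot \nn(x_0)$ and $\nabla \rho \to \nn(x_0)$. Dominated convergence gives~\eqref{eq:layer}. The same substitution shows that the integral of $(1 + k \rho)^2 |\phi|^2$ over a bounded part of $\R^d \setminus D$ is $O(1/k)$, so error terms of this size can be ignored below.

Write $\omega = (\omega \cdot \nn) \nn + \sin \theta \, \tg$, with $\tg$ a measurable unit tangent field. We will let $\zeta$ converge, boundedly and almost everywhere on $\partial D$, to $\zeta_\eta = \sin \theta + \eta + i \omega \cdot \nn$. Note that
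\begin{equation}\label{eq:zeta}
 \frac{|i \omega - \zeta_\eta \nn|^2}{2 \re \zeta_\eta} = \frac{\sin^2 \theta + (\sin \theta + \eta)^2}{2 (\sin \theta + \eta)} \le \sin \theta + \eta .
\end{equation}
Using $a \phi$ as an extension of $e_{k\omega} a$, we find from~\eqref{eq:layer} that
\[
 \limsup q_k(a) \le \int_{\partial D} |a|^2 \frac{|i \omega - \zeta \nn|^2}{2 \re \zeta} \, d\sigma .
\]
Letting $\zeta \to \zeta_\eta$ and then $\eta \to 0^+$ proves~(i).

For~(ii), take a smooth compactly supported matrix field $M$ with $M^{\mathsf T} = -M$, and put $F_j = \sum_l \partial_l (M_{jl} \phi)$. The field $F$ is square integrable and divergence-free in $\R^d$. In $D$ it coincides with a smooth field of the form $(i k M \omega + O(1)) e_{k\omega}$. If $v \in H^1(\R^d)$ has trace $e_{k\omega} a_k$, then
\[
 \int_{\R^d \setminus D} \nabla v \cdot \bar F \, dx = -\int_D \nabla v \cdot \bar F \, dx = k \langle a_k, -i \nn \cdot M \omega \rangle + O(\|a_k\|) .
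\]
Since $|\nabla v|^2 \ge 2 \re (\nabla v \cdot \bar F) - |F|^2$, formula~\eqref{eq:layer} yields
\[
 \liminf q_k(a_k) \ge 2 \re \langle a, -i \nn \cdot M \omega \rangle - \int_{\partial D} \frac{|M (i \omega - \zeta \nn)|^2}{2 \re \zeta} \, d\sigma .
\]
Let $M$ tend in $L^2(\partial D)$ to $i a (\nn \tg^{\mathsf T} - \tg \nn^{\mathsf T})$, a matrix of norm $|a|$, and let $\zeta \to \zeta_\eta$. The first term tends to $2 q(a)$. By~\eqref{eq:zeta}, the limit of the integral is at most $q(a) + \eta \|a\|^2$. This proves~(ii).
\end{proof}

\subsection{Localisation on measurable sets}

For a family $A$ of operators between Hilbert spaces, put $\|A\|_k = (2 \pi / k)^{(d - 1)/2} \|A\|_{\mathrm{HS}}$. We write $A \approx B$ if $\|A - B\|_k \to 0$. This relation is preserved by taking adjoints and by multiplication by uniformly bounded families.

For $a \in L^2(\Sigma)$, let $T[a] : L^2(\sph) \to H$ be the operator with kernel
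\[
 (k / 2 \pi)^{(d - 1)/2} a(x, \omega) e^{i k \omega \cdot x} .
\]
Then $\|T[a]\|_k = \|a\|_{L^2(\Sigma)}$. We say that a uniformly bounded family $A$ of self-adjoint operators on $H$ has a real \emph{symbol} $\alpha \in L^\infty(\Sigma)$ if
\[
 A \, T[b] \approx T[\alpha b] \qquad \text{for every } b \in L^2(\Sigma) .
\]
It is enough to check this for a dense set of $b$. By Lemma~\ref{lem:exterior} and dominated convergence in $\omega$, the family $f(Y)$ has symbol $f(\sin \theta)$ for every real bounded continuous $f$.

If $A$ has symbol $\alpha$, then $f(A)$ has symbol $f(\alpha)$ for real polynomials $f$, and hence for real continuous $f$. This remains true for a bounded $f$ with a single discontinuity at $t$, provided that $\{\alpha = t\}$ is a null set. Indeed, if $\chi$ is continuous and vanishes near $t$, then
\[
 f(A) T[\chi(\alpha) b] \approx (f \chi)(A) T[b] \approx T[f(\alpha) \chi(\alpha) b] ,
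\]
and the functions $\chi(\alpha) b$ are dense in $L^2(\Sigma)$.

By a \emph{patch} we mean a Borel set $\Gamma \times \Omega \subseteq \Sigma$ with the following property: for some $\nn_0 \in \sph$ and $\eta \in (0, \frac12)$, the set $\Omega$ is one of the two caps $\{\pm \omega \cdot \nn_0 > 2 \eta\}$, and
\[
 |\nn(x) - \nn_0| \le \eta , \qquad |(x - y) \cdot \nn_0| \le \eta |x - y| \qquad \text{for } x, y \in \Gamma .
\]
A patch lies in $\Sigma_+$ or in $\Sigma_-$, and $\cos \theta \ge \eta$ on it. If $|\nn(x) - \nn_0| < \eta$, then the second inequality holds for all $y \in \partial D$ within some distance $1/j$ of $x$. Sorting the points $x$ by $j$, and taking $\nn_0$ and $\eta$ from countable dense sets, we see that countably many patches cover almost all of $\Sigma$. A measurable set is \emph{small} if it is contained in a patch.

\begin{lemma}\label{lem:projection}
For every small set $Z$ there is a family of partial isometries $W_Z \approx T[\sqrt{\cos \theta} \, \one_Z]$ such that the projections $P_Z = W_Z W_Z^*$ have symbol $\one_{Z \cup \refl Z}$.
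\end{lemma}

\begin{proof}
Let $\Gamma \times \Omega$ be a patch containing $Z$. Let $a = \one_\Gamma a_0$, where $0 \le a_0 \in C_c^\infty(\R^d \times \Omega)$. The operator $A = T[a] T[a]^*$ has kernel
\[
 A(x, y) = (k / 2 \pi)^{d - 1} \int_\Omega a(x, \omega) a(y, \omega) e^{i k \omega \cdot (x - y)} d\omega .
\]
For distinct $x, y \in \Gamma$, the stationary points $\pm (x - y) / |x - y|$ are at distance at least $\eta$ from $\Omega$. Integration by parts gives
\begin{equation}\label{eq:kernel}
 |A(x, y)| \le C k^{d - 1} (1 + k |x - y|)^{-d} .
\end{equation}
Since $\sigma(B(x, r)) \le C r^{d - 1}$, the family $A$ is uniformly bounded by Schur's test.

For continuous $b$ we have $A \, T[b] = T[b_k]$, where the functions
\[
 b_k(x, \omega') = \int_\Gamma A(x, y) b(y, \omega') e^{i k \omega' \cdot (y - x)} \sigma(dy)
\]
are uniformly bounded and vanish for $x \notin \Gamma$. Substitute $y = x + u / k$. For almost every $x \in \Gamma$, the image of $k^{d - 1} \sigma|_\Gamma$ converges vaguely to the Lebesgue measure on $\nn(x)^\perp$. Using~\eqref{eq:kernel} to control large $|u|$, we obtain
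\[
 b_k(x, \omega') \to \frac{b(x, \omega')}{(2 \pi)^{d - 1}} \int_{\nn(x)^\perp} \int_\Omega a(x, \omega)^2 e^{i (\omega' - \omega) \cdot u} d\omega \, du .
\]
Parametrise $\Omega$ by the tangential component of $\omega$. By Fourier inversion, the limit is the value at $(x, \omega')$ of $\alpha b$, where $\alpha = (a^2 + a^2 \circ \refl) / \cos \theta$. Thus $A$ has symbol $\alpha$.

Choose $t \in (\frac14, \frac12)$ such that $\{\alpha = t\}$ is null, and put $f(s) = s^{-1/2} \one_{(t, \infty)}(s)$ and $W = f(A) T[a]$. Then $W W^* = \one_{(t, \infty)}(A)$, so $W$ is a partial isometry. With $Z' = \{a^2 > t \cos \theta\}$, we have $W \approx T[f(\alpha) a] = T[\sqrt{\cos \theta} \, \one_{Z'}]$, and $W W^*$ has symbol $\one_{Z' \cup \refl Z'}$. This proves the lemma for $Z'$.

Finally, take functions $a_j$ as above which converge to $\sqrt{\cos \theta} \, \one_Z$ in $L^2(\Sigma)$. The corresponding sets $Z_j'$ converge to $Z$ in measure. Let $W_Z = W_{Z'_j}$, where $j = j(k)$ tends to infinity sufficiently slowly. The required properties follow by a diagonal argument, since all these operators are contractions and the symbol need only be tested on a countable dense set.
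\end{proof}

We record three consequences. First, the rank of $P_Z$ is $\|W_Z\|_{\mathrm{HS}}^2$, so
\begin{equation}\label{eq:rank}
 \operatorname{rank} P_Z = (k / 2 \pi)^{d - 1} (\meas(Z) + o(1)) .
\end{equation}
Second, $P_Z \approx T[\sqrt{\cos \theta} \, \one_Z] W_Z^*$. Hence, for families $A$, $B$ with symbols,
\begin{equation}\label{eq:vanish}
 A B P_Z \approx 0 \quad \text{if the product of the symbols of $A$ and $B$ vanishes on $Z$.}
\end{equation}
Third, if both $Z$ and $\refl Z$ are small, then~\eqref{eq:vanish} gives $P_{\refl Z} P_Z \approx P_Z$ and $P_Z P_{\refl Z} \approx P_{\refl Z}$. Taking adjoints, we get
\begin{equation}\label{eq:reflect}
 P_{\refl Z} \approx P_Z .
\end{equation}

\subsection{Propagation along chords}\label{sec:cayley}

Fix $\eps \in (0, 1)$, and let $V = g(Y)$, where $g(t) = \max\{1 - t^2, \eps^2\}^{1/4}$. Both $V$ and $V^{-1}$ are uniformly bounded. Put
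\[
 \mathscr A(u, v) = \int_D (\nabla u \cdot \nabla \bar v - k^2 u \bar v) \, dx , \qquad u, v \in H^1(D) .
\]
We call $h \in H^1(D)$ a \emph{wave} if there is $h' \in H$ such that $\mathscr A(h, v) = k \langle h', v \rangle$ for all $v \in H^1(D)$. In other words, $(\Delta + k^2) h = 0$ in $D$ and $\partial_\nn h = k h'$. Its incoming and outgoing parts are the elements of $H$ given by
\[
 h_- = \tfrac12 (V h + i V^{-1} h') , \qquad h_+ = \tfrac12 (V h - i V^{-1} h') .
\]
Since $\langle h', h \rangle$ is real, $\|h_+\| = \|h_-\|$. If either part vanishes, then so do the Cauchy data of $h$. The extension of $h$ by zero is then a compactly supported solution of the Helmholtz equation in $\R^d$, and so $h = 0$.

The equation $h_- = f$ means that $\mathscr A(h, v) - i k \langle V^2 h, v \rangle = -2 i k \langle V f, v \rangle$ for all $v \in H^1(D)$. By the Fredholm alternative, it has a unique solution for every $f \in H$. The same applies to $h_+ = f$. Therefore $U : h_- \mapsto h_+$ is a unitary operator on $H$. If $h_- = f$, then
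\begin{equation}\label{eq:cauchy}
 h|_{\partial D} = V^{-1} (1 + U) f , \qquad h' = -i V (1 - U) f .
\end{equation}

\begin{lemma}\label{lem:egorov}
Let $Z \subseteq \Sigma_-$. Suppose that $Z$, $\beta Z$ and $\refl \beta Z$ are small, and that $\cos \theta \ge \eps$ on $Z \cup \beta Z$. Then $U P_Z \approx P_{\beta Z} U$.
\end{lemma}

\begin{proof}
Fix $\omega$ such that $\omega \cdot \nn \ne 0$ almost everywhere. Let $\mathcal B$ be the algebra of real functions $b \in C^\infty(\R^d)$ with $\omega \cdot \nabla b = 0$ in $D$. Given $b_0 = b \in \mathcal B$, integrate along lines to find $b_j \in C^\infty(\R^d)$ with $2 i \omega \cdot \nabla b_{j + 1} = -\Delta b_j$. Then
\[
 (\Delta + k^2) \biggl( e_{k\omega} \sum_{j = 0}^d k^{-j} b_j \biggr) = k^{-d} e_{k\omega} \Delta b_d \qquad \text{in } D .
\]
Multiply the right-hand side by a fixed cutoff equal to one near $\overline D$, and convolve it with the outgoing fundamental solution of $\Delta + k^2$. The $L^1$ norm of the latter on a fixed ball is $O(k^{(d - 3)/2})$, so the result tends to zero in $C^1(\overline D)$. Subtracting it from the sum in brackets, we obtain a wave $h$ such that $e_{-k\omega} h \to b$ and $e_{-k\omega} h' \to i (\omega \cdot \nn) b$ in $H$. By Lemma~\ref{lem:exterior},
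\begin{equation}\label{eq:transport}
 e_{-k\omega} U (e_{k\omega} w_- b) \to w_+ b , \qquad \text{where } w_\pm = \frac12 \biggl( g(\sin \theta) \pm \frac{\omega \cdot \nn}{g(\sin \theta)} \biggr) .
\end{equation}
Since $U$ is unitary, \eqref{eq:transport} extends to all $b$ in the closure of $\mathcal B$ in $H$.

We claim that this closure contains $b_* = \one_{Z \cup \chord Z}(\cdot, \omega)$. First, $\mathcal B$ separates the entry points of chords. Points on different lines are separated by a linear function. Between two entry points on the same regular line there is a point $x_0 \notin \overline D$. Multiply a narrow bump function of the variables orthogonal to $\omega$ by a smooth step function of $\omega \cdot x$ which passes from $0$ to $1$ close to $\omega \cdot x_0$. The derivative of this product along $\omega$ is supported near $x_0$, so the product belongs to $\mathcal B$, and it separates the two points.

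By Lusin's theorem, $b_*$ is continuous on a compact set containing all entry points except a set of arbitrarily small measure. Apply the Stone--Weierstrass theorem on this set, and compose the result with a smooth step function. This gives $b \in \mathcal B$ with $0 \le b \le 1$ which equals $b_*$ on the compact set, and hence also at the corresponding exit points. The rest of $\partial D$ has arbitrarily small measure with respect to $\cos \theta \, d\sigma$, and therefore with respect to $\sigma$. The claim follows.

On $\Sigma_\pm \cap \{\cos \theta \ge \eps\}$ we have $w_\pm = \sqrt{\cos \theta}$ and $w_\mp = 0$. Using~\eqref{eq:transport} with $b = b_*$ and dominated convergence in $\omega$, we find that $U W_Z \approx W_{\chord Z}$. Since $\chord Z = \refl \beta Z$, formula~\eqref{eq:reflect} gives $U P_Z U^* \approx P_{\chord Z} \approx P_{\beta Z}$.
\end{proof}

\section{The index shift}

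Let $N^\neu(k)$ and $N(k)$ be the numbers of indices $j$ with $\mu_j^\neu \le k^2$ and $\nu_j \le k^2$, respectively. We first bound their difference in terms of $\gamma(D)$, and then show that $\gamma(D) > 0$.

\begin{lemma}\label{lem:count}
For every bounded Lipschitz open set $D \subseteq \R^d$, $d \ge 2$,
\[
 \liminf_{k \to \infty} \, (2 \pi / k)^{d - 1} \bigl( N^\neu(k) - N(k) \bigr) \ge \gamma(D) .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to the boundary.} We use the notation of Section~\ref{sec:cayley}. Put $Y_\eps = \max\{Y, \eps\}$ and $K = V^2 Y_\eps^{-1}$. The operator $K$ is a bounded continuous function of $Y$, and its symbol equals $\cot \theta$ wherever $\sin \theta, \cos \theta \ge \eps$. If $h$ is the wave with $h_- = f$, then, by~\eqref{eq:cauchy},
\[
 \mathscr Q(f) := \langle h', h \rangle + \langle Y_\eps^{-1} h', h' \rangle = -2 \im \langle U f, f \rangle + \langle K (1 - U) f, (1 - U) f \rangle .
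\]
Let $\ind \mathscr Q$ be the supremum of dimensions of subspaces on which $\mathscr Q$ is negative definite.

In the span of the first $N(k)$ eigenfunctions of the form~\eqref{eq:reduced}, let $E$ be the subspace of functions whose trace is annihilated by $\one_{[0, \eps]}(Y)$. By~\eqref{eq:steklov}, $\dim E \ge N(k) - C (1 + \eps k)^{d - 1}$. For $v \in E$ we have $\mathscr A(v, v) + k \|Y_\eps^{1/2} v\|^2 \le 0$. Consequently,
\begin{align*}
 \mathscr A(v + h, v + h) & = \mathscr A(v, v) + 2 k \re \langle h', v \rangle + k \langle h', h \rangle \\
 & \le \mathscr A(v, v) + k \|Y_\eps^{1/2} v\|^2 + k \mathscr Q(f) \le k \mathscr Q(f) .
\end{align*}
If $\mathscr Q(f) < 0$, this shows in particular that $v + h \ne 0$. So the waves corresponding to a negative subspace for $\mathscr Q$ form a direct sum with $E$, and $\mathscr A \le 0$ on this sum. By the min-max principle,
\begin{equation}\label{eq:index}
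 N^\neu(k) - N(k) \ge \ind \mathscr Q - C (1 + \eps k)^{d - 1} ,
\end{equation}
where $C$ depends only on $D$.

\emph{Step 2: waves carried by towers.} A \emph{tower} of height $m$ is a sequence of disjoint sets $Z_j = \beta^j Z_0 \subseteq \Sigma_-$, $0 \le j < m$. Call it \emph{good} if all sets $Z_j$ and $\refl Z_j$ are small, and $\sin \theta, \cos \theta \ge \eps$ on them. Let $t_j = \inf_{Z_j} \theta$. We claim that for finitely many mutually disjoint good towers,
\begin{equation}\label{eq:towers}
 \liminf \, (2 \pi / k)^{d - 1} \ind \mathscr Q \ge \sum_{\text{towers}} \meas(Z_0) \biggl( \frac{t_0 + \ldots + t_{m - 1}}{\pi} - 1 \biggr)_{\!+} .
\end{equation}

For each tower, let $G$ be the range of $P_{Z_0}$, and let $J_j : G \to H$ be the restriction of $U^j$. This is an isometry, and $J_j \approx P_{Z_j} J_j$ by Lemma~\ref{lem:egorov}. If $J$ and $J'$ correspond to distinct levels, of one tower or of two different towers, then $J^* J' \approx 0$ and $J^* K J' \approx 0$ by~\eqref{eq:vanish}. The same formula gives $K J_j \approx \min\{K, \cot t_j\} J_j$.

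For each tower choose $g_0, \ldots, g_{m - 2} \in G$, and set $g_{-1} = g_{m - 1} = 0$. Let $\mathbf g$ be the collection of all these vectors, and let $f = \sum_{\text{towers}} \sum_{j = 0}^{m - 1} J_j g_j$. Then $U f = \sum_{\text{towers}} \sum_{j = 0}^{m - 1} J_j g_{j - 1}$. It follows that
\begin{equation}\label{eq:jacobi}
 \mathscr Q(f) \le \sum_{\text{towers}} \sum_{j = 0}^{m - 1} \Bigl( \cot t_j \, \|g_j - g_{j - 1}\|^2 - 2 \im \langle g_{j - 1}, g_j \rangle \Bigr) + \langle R \mathbf g, \mathbf g \rangle ,
\end{equation}
where $R \approx 0$ is a self-adjoint operator on the orthogonal sum of the spaces $G^{m - 1}$.

Put $s_{-1} = 0$, $s_j = t_0 + \ldots + t_j$ and $g_j = e^{-i s_j} a_j$. Since $\cot t - i = e^{-i t} / \sin t$, the $j$th term in~\eqref{eq:jacobi} equals
\[
 \cot t_j \, \bigl( \|a_{j - 1}\|^2 + \|a_j\|^2 \bigr) - \frac{2}{\sin t_j} \re \langle a_{j - 1}, a_j \rangle .
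\]
For scalar $a_{j - 1}$, $a_j$, this is the minimum of $\int_{s_{j - 1}}^{s_j} (|u'|^2 - |u|^2)$ over functions $u$ with these endpoint values, because $t_j < \pi$. The scalar version of the sum over $j$ thus has at least as many negative eigenvalues as the Dirichlet operator $-u'' - u$ on $(0, s_{m - 1})$. That number is at least $(s_{m - 1} / \pi - 1)_+$.

The sum over $j$ in~\eqref{eq:jacobi} is the tensor product of this scalar form, which does not depend on $k$, with the identity on $G$. Hence there is $\eta > 0$, independent of $k$, such that the double sum is at most $-\eta \|\mathbf g\|^2$ on a subspace of dimension at least $\sum_{\text{towers}} (s_{m - 1} / \pi - 1)_+ \dim G$. Since $R \approx 0$, only $o(k^{d - 1})$ eigenvalues of $R$ exceed $\eta / 2$. After imposing that many linear conditions, we have $\mathscr Q(f) \le -\frac12 \eta \|\mathbf g\|^2$. In particular, $\mathbf g \mapsto f$ is injective on the remaining subspace, and~\eqref{eq:towers} follows from~\eqref{eq:rank}.

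\emph{Step 3: choice of towers.} To a tower assign the weight
\[
 \int_{Z_0} \biggl( \frac{1}{\pi} \sum_{j = 0}^{m - 1} \theta \circ \beta^j - 1 \biggr)_{\!+} d\meas .
\]
For finite $m$, the set $\{p = m\}$ is a tower of height $m$, whose weight equals the contribution of this set to $\gamma(D)$. By Rokhlin's lemma (see~\cite{halmos}), $\{p = \infty\}$ is covered, up to a set of arbitrarily small measure, by a tower of any prescribed height $m$. The weight of that tower is at least the integral of $\theta / \pi - 1 / m$ over it, while the contribution of $\{p = \infty\}$ to $\gamma(D)$ is the integral of $\theta / \pi$. Thus, for any $\delta > 0$, there are finitely many disjoint towers of total weight greater than $\gamma(D) - \delta$.

Up to a null set, split each base into countably many parts, so that in the resulting towers all $Z_j$ and $\refl Z_j$ are small, and $\theta(Z_j)$ lies in a compact subinterval of $(0, \pi/2)$ of length at most $\delta$. Keep finitely many of these towers, with total weight still greater than $\gamma(D) - \delta$. They are good for all sufficiently small $\eps$, and the right-hand side of~\eqref{eq:towers} is at least $\gamma(D) - \delta - \delta \meas(\Sigma_-)$. Combine this with~\eqref{eq:index}, and let first $k \to \infty$, then $\eps \to 0^+$, and finally $\delta \to 0^+$.
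\end{proof}

\begin{lemma}\label{lem:gamma}
If $d \ge 2$ and $D$ is Lipschitz, then
\begin{equation}\label{eq:gamma}
 \gamma(D) \ge \kappa_{d - 1} \sigma(\partial D) \biggl( \frac14 - \frac{1}{\pi} \int_0^{\pi/2} \sin^{d - 1} t \, dt \biggr) .
\end{equation}
Moreover, $\gamma(D) > 0$ if $d \ge 3$, or if $d = 2$ and $D$ is of class $C^1$.
\end{lemma}

\begin{proof}
A periodic orbit is a closed polygon with angle $2 \theta$ at each vertex. Thus $\bar\theta = 0$ if $p = 2$, and $\bar\theta = \pi / 6$ if $p = 3$. In all cases, therefore,
\begin{equation}\label{eq:quarter}
 (\bar\theta / \pi - 1 / p)_+ \ge (\bar\theta / \pi - 1/4)_+ .
\end{equation}
For fixed $x$, the measure $\cos \theta \, d\omega$ on the inward hemisphere has total mass $\kappa_{d - 1}$, and it gives mass $\kappa_{d - 1} \sin^{d - 1} t$ to $\{\theta \le t\}$. The mean of $\theta$ is thus $\pi / 2 - \int_0^{\pi/2} \sin^{d - 1} t \, dt$. Integrating~\eqref{eq:quarter}, we obtain~\eqref{eq:gamma}. Its right-hand side is positive for $d \ge 4$, and zero for $d = 3$.

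\emph{The case $d = 3$.} Suppose that $\gamma(D) = 0$. By~\eqref{eq:quarter}, $\bar\theta \le \pi / 4$ almost everywhere. The mean of $\bar\theta$ is $\pi / 4$, so
\begin{equation}\label{eq:rigid}
 \bar\theta = \pi / 4 \quad \text{and} \quad p = 4 \qquad \text{almost everywhere.}
\end{equation}
A closed quadrilateral with angle sum $2 \pi$ is planar, as one sees by cutting it along a diagonal and using the triangle inequality for angles. Let $\ell_x$ be the normal line at $x \in \partial D$. By the law of reflection, the normal lines at the two ends of almost every chord are coplanar, and so they meet in projective space.

We next cover the set of chords by countably many product sets. For a chord with ends $x$, $y$, transversality provides a closed ball $B \subseteq D$ with rational centre and radius, whose interior meets the chord, and all of whose points are visible within $D$ from both $x$ and $y$. Choose rational balls around $x$ and $y$ such that every segment joining them meets the interior of $B$. Let $\Gamma$ and $\Gamma'$ be the sets of boundary points in these two balls from which all of $B$ is visible. Every pair in $\Gamma \times \Gamma'$ is joined by a segment in $D$, transversal at both ends whenever the tangent planes exist. In terms of the endpoints, $d\meas = \cos \theta_x \cos \theta_y \, |x - y|^{-2} \sigma(dx) \sigma(dy)$, so $\meas$ is equivalent to $\sigma \times \sigma$ on $\Gamma \times \Gamma'$. We discard the products of measure zero.

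In each remaining product, $\ell_x$ meets $\ell_y$ for almost every pair $(x, y)$. If $M$ is a plane or a smooth quadric, then $\ell_x \subseteq M$ only for a null set of $x$, because $\partial D$ and $M$ have the same tangent plane at almost every common point. Choose three points $y \in \Gamma'$ with distinct normal lines, each of which meets $\ell_x$ for almost every $x \in \Gamma$. These three lines are not pairwise skew, since otherwise all their common transversals would lie in a smooth quadric. So two of them meet at a point $O$, possibly at infinity. A line meeting both either lies in their plane or passes through $O$. Hence $O \in \ell_x$ for almost every $x \in \Gamma$. The same argument, applied to two of the lines $\ell_x$, gives $O \in \ell_y$ for almost every $y \in \Gamma'$.

Put $\Gamma_O = \{x : O \in \ell_x\}$, and fix $O$ with $\sigma(\Gamma_O) > 0$. For $O' \ne O$, the set $\Gamma_O \cap \Gamma_{O'}$ lies on a line, so it is null. By the previous paragraph, almost every chord has either both ends in $\Gamma_O$, or neither. If $O$ is finite, set $I(x, \omega) = |(x - O) \times \omega|$ and $r(x) = |x - O|$. If $O$ lies at infinity in the direction of a unit vector $\mathbf e$, set $I(x, \omega) = |\mathbf e \times \omega|$ and $r(x) = 1$. The function $I$ is constant along chords, and $I = r(x) \sin \theta$ for $x \in \Gamma_O$. Therefore
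\[
 \{ (x, \omega) \in \Sigma_- : x \in \Gamma_O , \ r(x) \sin \theta < \delta \}
\]
is invariant under $\beta$. By~\eqref{eq:rigid}, the mean of $\theta$ over this set is $\pi / 4$. But its mean over the fibre at $x$ is at most $\pi / 4$, and strictly less when $r(x) > \delta$. For small $\delta$ this is a contradiction.

\emph{The case of a planar $C^1$ domain.} Let $b$ be the maximum of $x_2$ on $\overline D$, and put $\eta(x, \omega) = b - x_2 + |\omega_2|$. By continuity and compactness, $\nn(x) \to (0, 1)$ as $x_2 \to b$. Along a chord, $x_2$ changes by at most $|\omega_2| \operatorname{diam} D$. Hence $\theta(z) \to \pi / 2$ and $\eta(\beta z) \to 0$ as $\eta(z) \to 0$. So, on a set of positive measure, each of $\theta(z)$, $\theta(\beta z)$ and $\theta(\beta^2 z)$ exceeds $\pi / 3$. For such $z$, either $3 \le p < \infty$ and $p \bar\theta > \pi$, or $p = \infty$. Since $\bar\theta > 0$ almost everywhere, we conclude that $\gamma(D) > 0$.
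\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Take $k = \nu_n^{1/2}$, so that $N(k) \ge n$. Since $\mu_n^\neu \le \nu_n \le \mu_n^\dir$, Weyl's law gives $(k / 2 \pi)^d \sim n / (\kappa_d |D|)$ as $n \to \infty$. By Lemma~\ref{lem:count}, whenever
\[
 0 < c < \gamma(D) \, (\kappa_d |D|)^{1/d - 1} ,
\]
we have $N^\neu(k) \ge n + c n^{1 - 1/d}$ for all large $n$. This is~\eqref{eq:shift} for these $n$, and such numbers $c$ exist by Lemma~\ref{lem:gamma}. If $d \ge 4$, then~\eqref{eq:gamma} and the isoperimetric inequality $\sigma(\partial D) \ge d \kappa_d^{1/d} |D|^{1 - 1/d}$ show that every $c \in (0, c_d)$ qualifies.

To cover the finitely many remaining $n$, decrease $c$ until $\lfloor c n^{1 - 1/d} \rfloor = 0$ for all of them, and use $\mu_n^\neu \le \nu_n$. Finally, \eqref{eq:shift:psi} follows from~\eqref{eq:shift} and Theorem~\ref{thm:main}.
\end{proof}

\end{document}
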